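\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Procurement without Priors from Many Sellers:\\ A Stress Test and an Auction that Attains It}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How much of the gains from trade can a buyer secure when he needs several suppliers, their inputs may be complements, and he knows nothing about their costs? We give a dominant strategy auction that works for every technology and every profile of cost functions. For any chosen $a\in(0,1)$, the buyer's expected surplus equals the \emph{entire} efficient surplus of a stressed economy, in which costs are divided by $a$ and each supplier fails independently with probability $a$. We characterize the stress tests that can be guaranteed for all technologies. For any other test, the best guarantee is a fraction that is exponentially small in the number of sellers. We also determine the competitive ratio against the unstressed surplus under any convex, scale-free restriction on aggregate supply, and its limit for CES technologies with many sellers and convex costs.

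\medskip
\noindent\textsc{JEL Classification:} D44, D47, D82, L51.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

A buyer rarely deals with a single supplier. A manufacturer combines components from many firms, a utility assembles a route from many parcels, and an agency divides a project among contractors. Some inputs replace one another, while others are useless unless delivered together. The buyer usually understands this technology far better than he understands the suppliers' costs. We ask what he can secure if he knows the technology and has no prior about the costs.

Bergemann, Heumann, and Morris (2025), henceforth BHM, answer this question for one seller. With power utility and an unknown convex cost, paying the seller a constant share of utility leaves the buyer a fixed fraction of the efficient surplus, and a lottery over shares is the best of all mechanisms. Several sellers bring a new difficulty. Each must be left a rent tied to her marginal contribution, and with complements these contributions can add up to many times the total surplus. This is the holdout problem. Offering all sellers a random common share can then fail even for technologies that admit a good mechanism.

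Our main result applies to any number of sellers, any technology, and any costs. It requires no convexity, monotonicity, or substitutability. Consider the following \emph{stress test}: double all costs, and remove each seller with probability one half. We construct an auction in which the buyer's expected surplus, net of all payments, is exactly the expected efficient surplus of this stressed economy. The same holds if costs are divided by any $a\in(0,1)$ and sellers are removed with probability $a$ (Theorem \ref{thm:id}). Private information and the lack of a prior together cost the buyer no more than this shock would cost a fully informed planner.

The auction is short to describe. The buyer draws a share $z$, excludes each seller with probability $z$, and runs a Vickrey auction in which he announces the fraction $z$ of his utility.

The exchange rate between cost inflation and failure cannot be improved. In a general stress test, costs are divided by independent copies of a random variable $Z\in[0,1]$, where $Z=0$ means failure. The buyer can guarantee the stressed surplus for all technologies if and only if
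\[
\E\left[\frac{Z}{1-Z}\right]\leq \Pr(Z=0).
\]
If the inequality fails, there are technologies for which he can guarantee only an exponentially small fraction of it (Theorem \ref{thm:iff}). The impossibility extends beyond dominant strategies to all mechanisms, as long as the sellers' beliefs are unrestricted.

We then return to the benchmark of BHM, the unstressed efficient surplus. With convex costs and power returns to scale, a technology that tolerates random supplier failures gives the buyer a fraction that does not depend on the number of sellers (Corollary \ref{cor:res}). For the worst technology with $n$ sellers, we find the exact competitive ratio under any convex, scale-free restriction on aggregate supply (Theorem \ref{thm:cone}). The randomized ratio of BHM is the case of one seller and an elasticity bound. For CES technologies we find the exact ratio with many sellers. It is positive precisely when the elasticity of substitution exceeds one (Theorem \ref{thm:ces}).

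Finally, we characterize the attainable stress tests for a regulator and for a buyer who has an independent prior. With one seller a prior does not enlarge the set of attainable tests. With many sellers it does.

\subsection{Related Literature}

We take from BHM the question, the constant share mechanism, and the lottery over shares with density proportional to $1/(1-z)$. The hard instances in Section \ref{sec:cr} extend the scaled cost functions of their Proposition 5. Integrating an envelope formula over a random scaling of prices also appears in Chawla, Teng, and Tzamos (2019).

Mailath and Postlewaite (1990) show that voluntary agreement breaks down when many privately informed parties are all needed. Archer and Tardos (2007) show that truthful purchase of a path can require very large payments. Kominers and Weyl (2012) ask when competition among sellers can relieve holdout. Theorem \ref{thm:id} gives a quantitative sufficient condition for arbitrary technologies. Prior-free procurement with many sellers has mostly been studied under substitutability. Cary et al.\ (2008) obtain profit guarantees for matroids, and Deng et al.\ (2024) obtain welfare guarantees with nonnegative buyer surplus for submodular utility. Theorem \ref{thm:iff} is in the spirit of Chen, Gravin, and Lu (2014), who characterize the attainable benchmarks for selling digital goods.

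Our auctions are lotteries over weighted Vickrey--Clarke--Groves mechanisms (Roberts, 1979). The closest technique is that of Ezra (2026), who runs such a mechanism on a random subset of agents and telescopes their marginal contributions to bound their surplus from below. Dobzinski and Ovadia (2017) use an average over subsets as a potential for cost sharing, and Anagnostides et al.\ (2026) use potentials for budget-feasible procurement with subadditive utility. The link between marginal contributions and random subsets is the Margulis--Russo formula (Russo, 1981). To our knowledge, the coupling of exclusion with shares, the resulting identity for the buyer's surplus, and its converse are new. The beliefs in the converse follow the method of Chung and Ely (2007). The Bayesian comparison uses Lagrangian duality as in Cai, Devanur, and Weinberg (2016).

\section{Model}

\subsection{Payoffs}

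There is a buyer and there are $n$ sellers. Seller $i$ supplies $q_i$ from an arbitrary set $Q_i$ that contains a null option $0$. The buyer's utility, or \emph{technology}, is a function $u:\prod_iQ_i\to\R$ with $u(0)=0$. Seller $i$ has a cost function $c_i:Q_i\to[0,\infty]$ with $c_i(0)=0$. Given payments $t_i$, the buyer gets $u(q)-\sum_it_i$ and seller $i$ gets $t_i-c_i(q_i)$.

For $z\in[0,1]^n$ define
\begin{equation}\label{eq:W}
W(c,z)\triangleq\max\Big\{u(q)-\sum_{i:z_i>0}\frac{c_i(q_i)}{z_i}\ :\ q_i=0\text{ whenever }z_i=0\Big\}.
\end{equation}
This is the efficient surplus when the productivity of seller $i$ is scaled by $z_i$. The true efficient surplus is $W(c)\triangleq W(c,(1,\dots,1))$, and $0\le W(c,z)\le W(c)$. We consider only cost profiles for which the maxima in \eqref{eq:W} are attained, and we take all selections to be measurable.

\subsection{Private Information and Mechanism}

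The buyer knows $u$ and knows that the cost profile belongs to a set $\mathcal C$. Unless we say otherwise, $\mathcal C$ contains all profiles. A mechanism $M$ assigns a lottery over quantities and payments to each reported profile. Write $U(c,M)$ for the expected buyer surplus and $\Pi_i(c,M)$ for the expected profit of seller $i$.

The mechanism is \emph{truthful} if, at every $c\in\mathcal C$, we have $\Pi_i(c,M)\ge0$ and no seller gains from a unilateral misreport that leads to another profile in $\mathcal C$. On a product set this is dominant strategy incentive compatibility with voluntary participation.

\subsection{Surplus Guarantees and Stress Tests}

A mechanism \emph{guarantees} a benchmark $G$ if $U(c,M)\ge G(c)$ for all $c\in\mathcal C$. The \emph{competitive ratio} is the supremum of the numbers $r$ for which some truthful mechanism guarantees $rW$. Without restrictions on costs it can be zero, even with one seller.

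A \emph{stress test} is a random variable $Z\in[0,1]$ with $\Pr(Z>0)>0$. The stressed surplus is
\[
W_Z(c)\triangleq\E\,W\big(c,(Z_1,\dots,Z_n)\big),
\]
where the $Z_i$ are independent copies of $Z$. The planner in this benchmark knows the costs, observes the shocks before choosing $q$, and pays no rents. The test is \emph{attainable} if for every $n$ and every technology some truthful mechanism guarantees $W_Z$.

\section{The Assembly Environment}

We begin with the purest holdout problem. In the \emph{assembly environment}, $Q_i=\{0,1\}$ and $u(q)=\prod_iq_i$. The buyer has a project worth one that needs every seller. We write $c_i$ for $c_i(1)$ and $C=\sum_ic_i$.

\subsection{Share Auctions}

Our building block is defined for any technology. The \emph{share auction} $A_z$, with $z\in[0,1]^n$, chooses a maximizer $q$ in \eqref{eq:W} and pays
\[
t_i=c_i(q_i)+z_i\Delta_i,\qquad \Delta_i\triangleq W(c,z)-W(c,(0,z_{-i}))\ge0.
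\]
A seller with $z_i=0$ is \emph{excluded}. Any other seller earns $z_i$ times the objective in \eqref{eq:W}, evaluated at her true cost, less a term she cannot affect. So the auction is truthful. With one seller it pays $zu(q)$, which is the mechanism of BHM. The buyer surplus is
\begin{equation}\label{eq:U}
U(c,A_z)=W(c,z)+\sum_{i:z_i>0}\frac{1-z_i}{z_i}\,c_i(q_i)-\sum_iz_i\Delta_i .
\end{equation}

\subsection{Random Shares and Random Exclusion}

In the assembly environment with a common share $z$, the project is built if $C\le z$. Each seller then earns $z-C$, and the buyer is left with $1-C-n(z-C)$. This is negative when costs are low and the share exceeds $1/n$.

Fix $a\in(0,1)$. Draw $z$ so that the odds $z/(1-z)$ are uniform between $0$ and $a/(1-a)$, and exclude each seller with probability $z$. For $C\le a$ the buyer expects
\[
\frac{1-a}{a}\int_C^a(1-z)^{n-2}\big[1-C-n(z-C)\big]dz=(1-a)^n\Big(1-\frac Ca\Big),
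\]
because the integrand is the derivative of $(1-z)^{n-1}(z-C)$. The right side is $W_Z(c)$ for the test that equals $0$ with probability $a$ and equals $a$ otherwise.

\subsection{General Mechanisms}

In this environment we can find the best guarantee against every test. Define
\begin{equation}\label{eq:H}
H_n(Z)\triangleq\int_0^1\left(\E\left[\frac{\one\{Z>0\}}{1-Z+\tau Z}\right]\right)^nd\tau\in(0,\infty].
\end{equation}

\begin{proposition}[Optimal Guarantee in the Assembly Environment]\label{prop:as}
The largest $r$ for which a truthful mechanism guarantees $rW_Z$ is $1/H_n(Z)$. For every larger $r$, there are finitely many cost types and beliefs for those types such that no Bayesian incentive compatible, interim individually rational mechanism guarantees $rW_Z$.
\end{proposition}

By the revelation principle, the second statement covers every equilibrium of every procedure in which sellers may decline to take part. The beliefs need not come from a common prior.

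\section{The General Environment}

\subsection{The Stress Test Auction}

The cancellation in the last section is not special to assembly. Fix levels $a_1,\dots,a_n\in[0,1)$. The \emph{stress test auction} has three steps.
\begin{enumerate}
\item Draw a single $\tau$ uniformly from $(0,1]$ and set
\begin{equation}\label{eq:z}
z_i(\tau)\triangleq\frac{\tau a_i}{1-a_i+\tau a_i}.
\end{equation}
\item Exclude each seller $i$ independently with probability $z_i(\tau)$.
\item Run the share auction in which each remaining seller has share $z_i(\tau)$.
\end{enumerate}
The draws do not depend on the technology or the bids. Truthful bidding remains dominant if they are announced in advance.

\begin{theorem}[Surplus Identity]\label{thm:id}
For every technology and every cost profile, the expected buyer surplus in the stress test auction equals
\[
\E\,W\big(c,(Z_1,\dots,Z_n)\big),
\]
where the $Z_i$ are independent, $Z_i=0$ with probability $a_i$, and $Z_i=a_i$ otherwise.
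\end{theorem}

To see why, let $G(\tau)$ be the expected value of the auction's objective given $\tau$. A rise in $\tau$ has two effects. It raises the shares, which lowers the weight on costs. By the envelope theorem, this contributes the middle term of \eqref{eq:U} to $\tau G'(\tau)$. It also excludes more sellers, which destroys their marginal contributions. We chose the exclusion probability so that this contributes exactly the last term of \eqref{eq:U}, the sellers' rents. The buyer's expected surplus given $\tau$ is therefore $G+\tau G'$, and its integral is $G(1)$.

As an example, suppose the buyer values a route across a network at $v$, and each link has its own owner. With $a_i=1/2$ he obtains $\E\max\{v-2D,0\}$, where $D$ is the cost of the cheapest route after each link is deleted with probability one half. No further loss arises from the number of owners along the route.

The buyer may lose money on a particular draw. With risk-neutral sellers and draws made after bidding, he can avoid this. He pays each seller her reported cost plus a fraction of the realized social surplus, with the fraction chosen to keep her expected payment unchanged. Realized social surplus is nonnegative, and by Theorem \ref{thm:id} the fractions sum to at most one.

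\subsection{The Attainable Stress Tests}

Drawing the levels $a_i$ at random produces further attainable tests. There are no others.

\begin{theorem}[Attainable Stress Tests]\label{thm:iff}
A stress test $Z$ is attainable if and only if
\begin{equation}\label{eq:iff}
\E\left[\frac{Z}{1-Z}\right]\le\Pr(Z=0),
\end{equation}
where $1/0=\infty$. If \eqref{eq:iff} holds, a lottery over stress test auctions yields exactly $W_Z(c)$ at every profile. If it fails, there are $\tau_0>0$ and $\kappa>1$ such that, in the assembly environment with $n$ sellers, no truthful mechanism guarantees $rW_Z$ for any $r>\kappa^{-n}/\tau_0$.
\end{theorem}

By Proposition \ref{prop:as}, the last statement also holds for Bayesian mechanisms when beliefs are unrestricted. Thus a buyer who accepts a tenfold inflation of costs must accept a failure probability of ten percent, and need accept no more. This optimality is a statement across technologies. For a particular technology he may do better.

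\subsection{Resilient Technologies}

The identity turns a question about incentives into a question about the technology. Let $q_S$ agree with $q$ on the set $S$ of sellers and be null elsewhere. From now on,
\[
\sigma\in(0,1),\qquad k\triangleq\frac{\sigma}{1-\sigma}.
\]

\begin{corollary}[Resilience and the Competitive Ratio]\label{cor:res}
Let each $Q_i$ be a nonnegative orthant. Suppose that $u(tq)\ge t^\sigma u(q)$ and $c_i(tq_i)\le tc_i(q_i)$ for $t\in(0,1]$.
\begin{enumerate}
\item Let $S$ omit each seller independently with probability $a\in(0,1)$, and suppose $\E\,u(q_S)\ge b\,u(q)$ for all $q$, where $b>0$. Then the stress test auction with common level $a$ guarantees
\[
b\,\min\Big\{1,\frac{ab}{1-a}\Big\}^{k}\,W(c).
\]
\item Suppose $u$ is subadditive, so that $u(q_{S\cup T})\le u(q_S)+u(q_T)$ for disjoint $S,T$. Then the competitive ratio is at least $(1-\sigma)/(2e)$ for every $n$.
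\end{enumerate}
\end{corollary}

No lottery over common shares without exclusion achieves the second bound for large $n$. Take the subadditive technology $u(q)=(\max_iq_i)^\sigma+(\min_iq_i)^\sigma$. If every seller can supply one unit for free and no more, the buyer gets $2-nz$. So the lottery must satisfy $\E z\le2/n$. If only one seller can supply and her cost is linear, the buyer gets the fraction $(k+1)z^k(1-z)$ of $W(c)$. The mean of this fraction then tends to zero as $n$ grows.

\section{The Competitive Ratio with Many Sellers}\label{sec:cr}

We now compute competitive ratios against the efficient surplus. Define
\[
w_c(z)\triangleq\max_q\Big\{zu(q)-\sum_ic_i(q_i)\Big\},\qquad z\in[0,1],
\]
and let $y_c$ be its right derivative on $[0,1)$. This is the \emph{aggregate supply curve}: the utility that the sellers would jointly deliver at a price of $z$ per util. It is nonnegative, nondecreasing, right-continuous, and bounded. We call any function with these properties a supply curve. Note that $W(c)=\int_0^1y_c$.

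\subsection{Scale-Free Restrictions on Supply}

Suppose the buyer knows only that $y_c$ lies in a convex cone $\mathcal Y\neq\{0\}$ of supply curves. Bounds on the elasticity of supply are restrictions of this kind, and so are concavity and convexity of supply.

With a common share $z$, each seller earns at most $w_c(z)$. Hence
\begin{equation}\label{eq:common}
U(c,A_z)\ge(1-z)u(q)-(n-1)w_c(z).
\end{equation}
This suggests the definitions
\[
L_y(z)\triangleq(1-z)y(z)-(n-1)\int_0^zy,\qquad
B_n(\mathcal Y)\triangleq\inf_{y\in\mathcal Y\setminus\{0\}}\ \frac{\sup_{z\in[0,1)}L_y(z)}{\int_0^1y}.
\]

\begin{theorem}[Competitive Ratio with $n$ Sellers]\label{thm:cone}
Let $\mathcal C=\{c:y_c\in\mathcal Y\}$. For every $r<B_n(\mathcal Y)$ there is a lottery over common shares that guarantees $rW$ for all technologies with $n$ sellers. For the technology $u(q)=\min_iq_i$ on $\R^n_+$, no truthful mechanism guarantees $rW$ with $r>B_n(\mathcal Y)$.
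\end{theorem}

Already for one seller, the theorem shows that the optimality of random constant shares does not rest on a functional form. It follows from the convexity and scale invariance of what the buyer knows.

The leading example is the cone $\mathcal Y_\sigma$ of supply curves with elasticity at most $k$, meaning that $y(z)/z^k$ is nonincreasing on $(0,1)$. It contains $y_c$ whenever costs are convex and $u$ is the $\sigma$-th power of a nonnegative concave function (Lemma \ref{lem:el} in the Appendix).

\begin{corollary}[Bounded Elasticity]\label{cor:el}
Let $s=k/(k+n)$. Then
\[
B_n(\mathcal Y_\sigma)=\left[\int_0^s\frac{dz}{(1-z)^n}+\frac{s^{-k}-s}{(k+1)(1-s)^n}\right]^{-1}.
\]
\end{corollary}

For $n=1$ this is $[\sigma^{-k}-\sigma-\ln(1-\sigma)]^{-1}$, the value in Proposition 5 of BHM. As $n\to\infty$ it is asymptotic to $(k+1)\big(k/(en)\big)^k$.

\subsection{Constant Elasticity of Substitution}

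The hard profiles in Theorem \ref{thm:cone} restrict only the sum of the costs. We now let $\mathcal C$ consist of the profiles in which each $c_i:\R_+\to[0,\infty]$ is convex, lower semicontinuous, and not identically zero. The technology is
\[
u(q)=\Big(\frac1n\sum_iq_i^\rho\Big)^{\sigma/\rho},\qquad \rho\in[-\infty,1].
\]
It ranges from perfect substitutes ($\rho=1$) through Cobb--Douglas ($\rho=0$) to perfect complements ($\rho=-\infty$). Let $R_n$ be its competitive ratio.

\begin{theorem}[Competitive Ratio for CES Technologies]\label{thm:ces}\mbox{}
\begin{enumerate}
\item If $\rho\ge\sigma$, then $R_n=[\sigma^{-k}-\sigma-\ln(1-\sigma)]^{-1}$ for every $n$.
\item If $0<\rho<\sigma$, then
\[
\inf_nR_n=\lim_{n\to\infty}R_n=\Big[\rho^{-k}-\rho-\frac{\rho}{\sigma}\ln(1-\sigma)\Big]^{-1}.
\]
\item If $\rho\le0$, then $B_n(\mathcal Y_\sigma)\le R_n\le\big(k/(k+n)\big)^k$, so $R_n$ is of order $n^{-k}$.
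\end{enumerate}
The lower bounds are guaranteed by lotteries over common shares. The upper bounds hold even for Bayesian mechanisms facing suitable independent priors.
\end{theorem}

For $\rho>0$ the shares never exceed $\min\{\rho,\sigma\}$. The elasticity of demand governs the guarantee when inputs are close substitutes, and the elasticity of substitution takes over when they are not. The third case also shows that the order $a^k$ in Corollary \ref{cor:res} is best possible, since these technologies satisfy its hypothesis with $a=1/(2n)$ and $b=1/2$.

\section{Related Applications: Regulation and Bayesian Procurement}

\subsection{Regulation}

A regulator maximizes $U+\alpha\sum_i\Pi_i$ with $\alpha\in[0,1)$. Rents matter less to her, so she can exclude less often. She uses the shares \eqref{eq:z} and admits seller $i$ with probability $(1-z_i(\tau))^{1-\alpha}$.

\begin{proposition}[Attainable Stress Tests in Regulation]\label{prop:reg}
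A truthful mechanism with $U+\alpha\sum_i\Pi_i\ge W_Z$ exists for every $n$ and every technology if and only if $\E\big[\one\{Z>0\}(1-Z)^{\alpha-1}\big]\le1$.
\end{proposition}

\subsection{Bayesian Procurement}

Call an environment \emph{finite and independent} if the sets $Q_i$ are finite and the cost functions are real-valued and drawn independently from a commonly known prior with finite support.

\begin{proposition}[The Value of an Independent Prior]\label{prop:bayes}
The Bayes optimal buyer surplus is at least $\E\,W_Z(c)$ in every finite and independent environment if and only if $H_1(Z)\le1$.
\end{proposition}

A Bayesian buyer with any number of sellers can thus attain the same tests as a prior-free buyer with one seller. If costs are divided by $a$, he needs a failure probability of $1+a/\ln(1-a)$. This lies strictly between $a/2$ and the prior-free requirement $a$. The saddle point between prior-free and Bayesian design, which BHM find for one seller, therefore has no counterpart here with independent priors. Still, for these tests such a prior saves less than half of the failure probability.

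\section{Conclusion}

In any procurement problem, a buyer without a prior can keep the full efficient surplus of a stressed economy, and one inequality describes the stress he must accept. Holdout can be severe only if the gains from trade are sensitive to cost inflation or to the random loss of suppliers.

We have not found the optimal mechanism for each individual technology. For CES technologies with $\rho<\sigma$, the exact ratio at a fixed $n\ge2$ also remains open.

\section{Appendix: Omitted Proofs}

To cover regulation at the same time, let $\beta=1-\alpha\in(0,1]$ and $U_\beta=U+(1-\beta)\sum_i\Pi_i$. Procurement is the case $\beta=1$. In a share auction, $U_\beta$ is given by \eqref{eq:U} with the last sum multiplied by $\beta$, and $|U_\beta|\le nW(c)$.

\medskip
\begin{proof}[Proof of Theorem \ref{thm:id}]
Admit seller $i$ with probability $p_i(\tau)=(1-z_i(\tau))^\beta$. We show that the expectation of $U_\beta$ is $\E\,W(c,(Z_1,\dots,Z_n))$, where $Z_i=a_i$ with probability $(1-a_i)^\beta$ and $Z_i=0$ otherwise. Sellers with $a_i=0$ are absent on both sides, so assume that all $a_i>0$. From \eqref{eq:z},
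\begin{equation}\label{eq:der}
\frac{1-z_i}{z_i}=\frac1\tau\,\frac{1-a_i}{a_i},\qquad \tau z_i'=z_i(1-z_i),\qquad \tau p_i'=-\beta z_ip_i .
\end{equation}
If $S$ is the set of admitted sellers, the value of the auction's objective is
\[
W_S(\tau)=\max_{q=q_S}\Big\{u(q)-\sum_{i\in S}c_i(q_i)-\frac1\tau\sum_{i\in S}\frac{1-a_i}{a_i}c_i(q_i)\Big\}.
\]
Read as a supremum, this is a convex function of $1/\tau\in(0,\infty)$ with values in $[0,W(c)]$. Hence it is locally Lipschitz. At each point of differentiability, every maximizer $q$ satisfies
\begin{equation}\label{eq:env}
\tau W_S'(\tau)=\sum_{i\in S}\frac{1-z_i}{z_i}c_i(q_i).
\end{equation}
Let
\[
G(\tau)=\E[W_S(\tau)\mid\tau]=\sum_S\prod_{i\in S}p_i\prod_{i\notin S}(1-p_i)\,W_S(\tau).
\]
The sum is affine in each $p_i$, and $p_i$ times its partial derivative in $p_i$ is $\E[W_S-W_{S\setminus\{i\}}\mid\tau]$. By \eqref{eq:der} and \eqref{eq:env}, for almost every $\tau$,
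\[
(\tau G)'=\E\Big[W_S+\sum_{i\in S}\frac{1-z_i}{z_i}c_i(q_i)-\beta\sum_{i\in S}z_i\big(W_S-W_{S\setminus\{i\}}\big)\ \Big|\ \tau\Big]=\E[U_\beta\mid\tau].
\]
The function $\tau G(\tau)$ is locally Lipschitz on $(0,1]$ and tends to zero as $\tau\to0$. Integrating gives $\E\,U_\beta=G(1)$. This is the claim, because $z_i(1)=a_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:as}]
Let $H$ denote \eqref{eq:H} with the denominator raised to the power $\beta$. We prove the upper bound $1/H$ for every $\beta$. Let $\nu$ be the law of $Z$.

\textbf{(Step 1: Attainment)} Take any technology with $u(q)=0$ whenever some $q_i=0$. If any seller is excluded, the objective and $U_\beta$ are both zero. Also $(1-z_i(\tau))/(1-a_i)=1/(1-a_i+\tau a_i)$. So for $a\in(0,1)^n$ the identity just proved reads
\[
\int_0^1\frac{U_\beta(c,A_{z(\tau)})}{\prod_i(1-a_i+\tau a_i)^\beta}\,d\tau=W(c,a).
\]
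Suppose that $Z<1$ almost surely and $H<\infty$. On $(0,1]\times(0,1)^n$ define the measure
\[
d\mu=d\tau\prod_i(1-a_i+\tau a_i)^{-\beta}\nu(da_i).
\]
It has mass $H$, and
\begin{equation}\label{eq:ess}
\int U_\beta(c,A_{z(\tau)})\,d\mu=W_Z(c).
\end{equation}
The lottery $\mu/H$ thus yields exactly $W_Z/H$. For $\beta=1$ the remaining cases have $H=\infty$, and buying nothing attains $r=0$.

\textbf{(Step 2: An integral equation)} For the upper bound we may assume $Z\le1-\eta$ for some $\eta>0$. Indeed, replacing $Z$ by $\min\{Z,1-\eta\}$ lowers $W_Z$, and the corresponding $H$ increases to the original one as $\eta\to0$.

In the assembly environment, $A_z$ builds the project according to $x_z(c)=\one\{\sum_ic_i/z_i\le1\}$. It leaves seller $i$ the profit
\[
z_i\Big(1-\sum_jc_j/z_j\Big)^+=\int_{c_i}^\infty x_z(s,c_{-i})\,ds .
\]
Put $x^*=\int x_{z(\tau)}d\mu$. This function is nonincreasing, vanishes when $C>1-\eta$, and has $x^*(0)=H$. By \eqref{eq:ess},
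\begin{equation}\label{eq:vol}
(1-C)x^*(c)-\beta\sum_i\int_{c_i}^\infty x^*(s,c_{-i})\,ds=W_Z(c).
\end{equation}

\textbf{(Step 3: Weights and beliefs)} Let $1/\delta$ be an integer and restrict each cost to $\{0,\delta,\dots,1\}$. Sums below run over this grid. Set $f(0)=1$, set $f(c)=0$ if $C\ge1$, and for $0<C<1$ define recursively
\begin{equation}\label{eq:f}
(1-C)f(c)=\beta\delta\sum_i\sum_{s<c_i}f(s,c_{-i}).
\end{equation}
For every $c$, let $g(c)$ be the left side of \eqref{eq:f} minus the right side. Then $g(0)=1$, $g=0$ when $0<C<1$, and $g\le0$ when $C\ge1$.

Give type $c_i$ the belief over $c_{-i}$ that is proportional to $F_i(c)=\sum_{s\le c_i}f(s,c_{-i})$. It is well defined because $f(0)=1$. Take any Bayesian mechanism, and let $x(c)$ be its probability of building. Type $c_i<1$ does not gain from reporting $c_i+\delta$, and she supplies whenever the project is built. Hence
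\[
\sum_{c_{-i}}F_i(c)\big[\Pi_i(c)-\Pi_i(c_i+\delta,c_{-i})-\delta x(c_i+\delta,c_{-i})\big]\ge0 .
\]
Add these inequalities and the participation constraint $\sum_{c_{-i}}F_i(1,c_{-i})\Pi_i(1,c_{-i})\ge0$. This gives
\[
\sum_cf(c)\Pi_i(c)\ge\delta\sum_cx(c)\sum_{s<c_i}f(s,c_{-i}).
\]
Since $U_\beta\le(1-C)x-\beta\sum_i\Pi_i$, we obtain
\begin{equation}\label{eq:dual}
\sum_cf(c)U_\beta(c)\le\sum_cg(c)x(c)\le1 .
\end{equation}

\textbf{(Step 4: The weighted benchmark)} Let $\Phi_j$ be the total weight $f$ of the profiles with $C\le j\delta$. For $0<j\delta<1$, summing \eqref{eq:f} over $C=j\delta$ gives $(1-j\delta)(\Phi_j-\Phi_{j-1})=\beta n\delta\Phi_{j-1}$. So the profiles with $C\le1-\eta$ have total weight at most $e^{n/\eta}$. Next,
\begin{align*}
H=\sum_cg(c)x^*(c)&=\sum_cf(c)\Big[(1-C)x^*(c)-\beta\delta\sum_i\sum_{s>c_i}x^*(s,c_{-i})\Big]\\
&\le\sum_cf(c)W_Z(c)+n\delta He^{n/\eta}.
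\end{align*}
For the inequality, note that the bracket vanishes when $C>1-\eta$. Elsewhere, by monotonicity of $x^*$, each Riemann sum is within $\delta H$ of the corresponding integral in \eqref{eq:vol}.

If $r>1/H$, it follows that $r\sum_cf(c)W_Z(c)>1$ for small $\delta$. By \eqref{eq:dual}, $U_\beta<rW_Z$ at some profile. A truthful mechanism satisfies the Bayesian constraints for all beliefs, so the bound applies to it too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff} and Proposition \ref{prop:reg}]
Consider the condition
\[
\E[\one\{Z>0\}(1-Z)^{-\beta}]\le1,
\]
which for $\beta=1$ is equivalent to \eqref{eq:iff}. If it holds, $Z<1$ almost surely. Draw the levels $a_i$ independently from the measure $(1-a)^{-\beta}\nu(da)$ on $(0,1)$, with the remaining mass at $0$. A level $a_i$ is kept with probability $(1-a_i)^\beta$ in the identity of Theorem \ref{thm:id}. The resulting shocks are therefore independent with law $\nu$, and $\E\,U_\beta=W_Z$.

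If the condition fails, monotone convergence gives $\tau_0\in(0,1]$ with
\[
\kappa\triangleq\E[\one\{Z>0\}(1-Z+\tau_0Z)^{-\beta}]>1 .
\]
The integrand that defines $H$ is nonincreasing in $\tau$, so $H\ge\tau_0\kappa^n$. The preceding proof bounds the guaranteed fraction by $1/H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:res}]
Let $q$ be efficient, and let $t^{1-\sigma}=\min\{1,ab/(1-a)\}$. The stressed planner can choose $tq_S$ when $S$ survives. By Theorem \ref{thm:id},
\[
U\ge bt^\sigma u(q)-\frac{1-a}{a}\,t\sum_ic_i(q_i)\ge bt^\sigma W(c).
\]
This is the first part. For the second, let $j=\lceil1/(1-\sigma)\rceil$ and $a=1-1/j$. Assign the sellers independently and uniformly to $j$ groups. Each group is distributed as $S$, so subadditivity gives $b=1/j$. Since $k\le j-1$ and $j\le2/(1-\sigma)$, the guaranteed fraction is $(1-1/j)^k/j\ge(1-\sigma)/(2e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
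For a supply curve $y$ write $w(z)=\int_0^zy$, and set $(1-z)y(z)=0$ at $z=1$. Then $L_y$ is bounded and upper semicontinuous on $[0,1]$, and $L_y(1)\le0\le L_y(0)$. Monotonicity of $y$ gives $(1-z)y(z)\le w(1)$.

\textbf{(Part I: Attainment)} We use the minimax theorem of Fan (1953): $\max\inf=\inf\max$ for a function that is concave and upper semicontinuous on a compact convex set in its first argument, and convex on a convex set in its second. Apply it to $\int L_y\,dF$, where $F$ is a distribution on $[0,1]$ and $y\in\mathcal Y$ has $w(1)=1$. It yields an $F$ with $\int L_y\,dF\ge B_n(\mathcal Y)w(1)$ for all $y\in\mathcal Y$.

Draw $z$ from $F$ and use the common share $z'=z+\epsilon(1-z)$, with $\epsilon\in(0,1)$. If $z<1$, every maximizer at $z'$ has $u(q)\ge y_c(z)$. Convexity gives $w_c(z')\le w_c(z)+\epsilon W(c)$. By \eqref{eq:common}, the buyer gets at least $L_{y_c}(z)-n\epsilon W(c)$. The lottery thus guarantees $(B_n(\mathcal Y)-n\epsilon)W$.

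\textbf{(Part II: Upper bound)} Suppose a truthful mechanism guarantees $rW$ with $r>B_n(\mathcal Y)$. Choose $y\in\mathcal Y$ with $w(1)=1$ and $\epsilon>0$ such that $\ell\triangleq\max L_y<r-\epsilon$. For $\theta>0$ define
\[
K_\theta(x)=\max_{z\in[0,1]}\{zx-\theta w(z)\}=\int_0^1(x-\theta y(z))^+dz .
\]
Let $\mathcal P_\theta$ be the set of profiles of continuous nondecreasing costs with $\sum_ic_i=K_\theta$. The maxima in \eqref{eq:W} are attained for these profiles, because $x-K_\theta(x)$ is eventually constant. Conjugate duality gives $w_c=\theta w$. So $\mathcal P_\theta\subseteq\mathcal C$, and $W=\theta$ on $\mathcal P_\theta$. Put
\[
\pi(\theta)=\inf\{\Pi_i(c)/\theta:\ c\in\mathcal P_\theta,\ 1\le i\le n\}.
\]
Profits and buyer surplus are nonnegative and sum to at most $\theta$, so $0\le\pi(\theta)\le1$.

Let $\theta'=(1+\epsilon)\theta$ and $D=K_\theta-K_{\theta'}$. The integral formula shows that $D$ is continuous and nondecreasing, with $D(0)=0$. Given $x$, let $z$ attain the maximum in $K_{\theta'}(x)$. Then $(1-z)x\le\theta'(1-z)y(z)$. Also $K_\theta(x)\ge zx-\theta w(z)$, so $D(x)\ge\epsilon\theta w(z)$. Therefore
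\begin{equation}\label{eq:virt}
x-K_\theta(x)\le(1-z)x+\theta w(z)\le\theta\big[L_y(z)+\epsilon+nw(z)\big]\le\theta(\ell+\epsilon)+\frac n\epsilon D(x).
\end{equation}

Take $c\in\mathcal P_{\theta'}$ and a seller $i$. If she reports $c_i+D$, the reported profile $\hat c$ lies in $\mathcal P_\theta$. Let $x=\min_jq_j$ be the random output at $\hat c$. The guarantee at $\hat c$ and \eqref{eq:virt} give
\[
r\theta\le\E[x-K_\theta(x)]-n\theta\pi(\theta)\le\theta(\ell+\epsilon)+\frac n\epsilon\E D(x)-n\theta\pi(\theta).
\]
Truthfulness gives $\Pi_i(c)\ge\Pi_i(\hat c)+\E D(q_i)\ge\theta\pi(\theta)+\E D(x)$. Combine the two and take the infimum over $c$ and $i$:
\[
\pi\big((1+\epsilon)\theta\big)\ge\pi(\theta)+\frac{\epsilon(r-\ell-\epsilon)}{n(1+\epsilon)}.
\]
Iterating this inequality contradicts $\pi\le1$.
\end{proof}

The next two lemmas are used for Corollary \ref{cor:el} and Theorem \ref{thm:ces}.

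\begin{lemma}[Elasticity of Aggregate Supply]\label{lem:el}
If the sets $Q_i$ and the costs are convex, and $u=X^\sigma$ with $X\ge0$ concave, then $y_c\in\mathcal Y_\sigma$.
\end{lemma}

\begin{proof}
Let $q,q'$ attain $w_c$ at $0<z<z'$. Write $x=X(q)$ and $x'=X(q')$, so that $x\le x'$. Suppose $x<x'$, and let $d$ be the total cost of $q'$ minus that of $q$. A small move from $q$ toward $q'$ is not profitable at $z$. Hence $x>0$ and $z\sigma x^{\sigma-1}(x'-x)\le d$. A small move from $q'$ toward $q$ is not profitable at $z'$. Hence $d\le z'\sigma(x')^{\sigma-1}(x'-x)$.

It follows that $u(q)\le u(q')\le(z'/z)^ku(q)$, and this also holds if $x=x'$. The delivered utility is thus a continuous selection of subgradients of $w_c$ on $(0,1)$, and so it equals $y_c$.
\end{proof}

\begin{lemma}[The Critical Supply Curve]\label{lem:crit}
Fix $\gamma\ge1$ and $m\ge1$, and let $s=k/(\gamma(k+m))$. With $w(z)=\int_0^zy$, define
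\[
\Lambda_y(z)=(1-\gamma z)y(z)-\gamma(m-1)w(z),\qquad
y^*(z)=\begin{cases}(1-\gamma z)^{-m},&z\le s,\\ (1-\gamma s)^{-m}(z/s)^k,&z\ge s,\end{cases}
\]
and $W^*=\int_0^1y^*$. Then $y^*(z)/z^k$ is nonincreasing and $\Lambda_{y^*}\le1$ on $(0,\infty)$. Moreover, there is a distribution $F$ on $(0,s]$ with $\int\Lambda_y\,dF\ge w(1)/W^*$ for all $y\in\mathcal Y_\sigma$.
\end{lemma}

\begin{proof}
Below $s$ the elasticity of $y^*$ is $\gamma mz/(1-\gamma z)\le k$. The derivative of $\Lambda_{y^*}$ is $(1-\gamma z)(y^*)'-\gamma my^*$, which is zero below $s$ and negative above $s$. So $\Lambda_{y^*}=1$ on $[0,s]$, and $\Lambda_{y^*}\le1$ beyond.

For any $y$, the derivative of $(1-\gamma z)^{m-1}w(z)$ is $(1-\gamma z)^{m-2}\Lambda_y(z)$ almost everywhere on $(0,s)$. Hence
\[
w(s)=(1-\gamma s)^{1-m}\int_0^s(1-\gamma z)^{m-2}\Lambda_y(z)\,dz,\qquad
y(s)=\frac{\Lambda_y(s)+\gamma(m-1)w(s)}{1-\gamma s}.
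\]
There is therefore a positive measure $\mu$ on $(0,s]$, independent of $y$, such that
\[
\int\Lambda_y\,d\mu=w(s)+y(s)\int_s^1(z/s)^kdz .
\]
The right side is at least $w(1)$ for $y\in\mathcal Y_\sigma$. Taking $y=y^*$ shows that $\mu$ has mass $W^*$. Let $F=\mu/W^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:el}]
Apply Lemma \ref{lem:crit} with $\gamma=1$ and $m=n$, so that $\Lambda_y=L_y$. The curve $y^*$ gives $B_n(\mathcal Y_\sigma)\le1/W^*$, and the distribution $F$ gives the reverse inequality. Integrating $y^*$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ces}]
By Lemma \ref{lem:el}, $y_c\in\mathcal Y_\sigma$ throughout. First let $\rho>0$. Multiplying $u$ by a positive constant does not change $R_n$, so we drop the factor $1/n$. Use Lemma \ref{lem:crit} with $m=1$ and $\gamma=\max\{1,\sigma/\rho\}$. Then
\[
s=\min\{\rho,\sigma\},\qquad W^*=s^{-k}-s-\frac s\sigma\ln(1-\sigma).
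\]

\textbf{(Step 1: Lower bound)} With a common share $z$, seller $i$ is paid at most $z[u(q)-u(0,q_{-i})]$, because $(0,q_{-i})$ is feasible without her. For $q\neq0$ let $\omega_i=q_i^\rho/\sum_jq_j^\rho$. The bound equals
\[
zu(q)\big[1-(1-\omega_i)^{\sigma/\rho}\big]\le\gamma z\omega_iu(q).
\]
So the buyer gets at least $(1-\gamma z)y_c(z)$, and the lottery $F$ guarantees $W/W^*$.

\textbf{(Step 2: A family of costs)} Let $\zeta$ be the inverse of $y^*$ on $[1,\infty)$, with $\zeta=0$ on $[0,1]$. Define $K(x)=\int_0^{x^\gamma}\zeta$. This function is convex and continuously differentiable. It grows like $x^{1/s}$, where $1/s>\gamma$, and $\max_x\{x^\gamma-K(x)\}=W^*$. The inequality $\Lambda_{y^*}\le1$ gives $xK'(x)=\gamma x^\gamma\zeta(x^\gamma)\ge x^\gamma-1$. Thus
\[
xK'(x)\ge\psi(x)\triangleq\max\{K(x),\,x^\gamma-1\},
\]
and $\psi$ is convex.

Write $x_i=q_i^s$, and let a seller of type $\theta$ have cost $\theta K(x_i/\theta)$. This cost is convex in $q_i$. Indeed, the derivative of $K(q^s)$ is $\sigma\zeta(v)v^{-1/k}$ with $v=q^\sigma$, which is nondecreasing because $y^*(z)/z^k$ is nonincreasing.

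If $\rho<\sigma$, let all $N=n$ sellers be active. If $\rho\ge\sigma$, let $N=1$ seller be active, and give the others infinite cost for positive quantities. In both cases $u=(\sum_ix_i)^\gamma$. Active sellers have types
\[
\theta_i=\frac{\xi_i}{N(1+\ln T)},
\]
where the $\xi_i\in[1,T]$ are independent and $\Pr(\xi_i\ge t)=1/t$ for $t\in[1,T]$. Note that $\E\xi_i=1+\ln T$.

\textbf{(Step 3: Upper bound)} Let $d(x)=xK'(x)-K(x)\ge0$. The derivative of cost with respect to type is $-d(x_i/\theta)$. In any Bayesian mechanism, interim profit is therefore nonnegative and nondecreasing in type. By incentive compatibility and Fatou's lemma, its derivative is almost everywhere at least $\E[d(x_i/\theta)\mid\theta_i=\theta]$. Below the top type, $\Pr(\theta_i>\theta)$ equals $\theta$ times the density. Hence
\[
\E\,\Pi_i\ge\E\big[\theta_i\,d(x_i/\theta_i)\one\{\xi_i<T\}\big].
\]
Adding costs, the expected payment to seller $i$ is at least
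\[
\E\big[\theta_i\psi(x_i/\theta_i)\one\{\xi_i<T\}+\theta_iK(x_i/\theta_i)\one\{\xi_i=T\}\big].
\]
Let $I$ and $J$ be the sums of the types with $\xi_i<T$ and $\xi_i=T$, respectively. Then $\E[I+J]=1$ and $\E J=1/(1+\ln T)$. By Jensen's inequality,
\[
\E\,U\le\E\,h(I,J),\qquad h(I,J)\triangleq\sup_{x,x'\ge0}\big\{(Ix+Jx')^\gamma-I\psi(x)-JK(x')\big\}.
\]

If $\rho\ge\sigma$, then $\gamma=1$. So $h(I,J)\le I+JW^*$ and $\E\,W=W^*$. Letting $T\to\infty$ proves part 1.

Now let $\rho<\sigma$. With $\Theta=I+J$ we have $W=\max_X\{X^\gamma-\Theta K(X/\Theta)\}$. Wherever the objective in $h$ is nonnegative, $X=Ix+Jx'$ satisfies $\Theta K(X/\Theta)\le X^\gamma$. By the growth of $K$, both $X$ and $JK(x')$ are then bounded as long as $\Theta$ is bounded. In particular, $h$ is bounded on bounded sets. Since $K$ is superlinear, $Jx'\to0$ uniformly over such points as $J\to0$. Therefore
\[
\limsup_{(I,J)\to(1,0)}h(I,J)\le\sup_x\{x^\gamma-\psi(x)\}\le1 .
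\]
For fixed $T$, the pair $(I,J)$ is bounded and converges in probability to $(\ln T,1)/(1+\ln T)$ as $n\to\infty$. So $\liminf_n\E\,W\ge W^*$. For any $\epsilon>0$ we also have $\limsup_n\E\,U\le1+\epsilon$ once $T$ is large. Hence $\limsup_nR_n\le1/W^*$, which proves part 2.

\textbf{(Step 4: The case $\rho\le0$)} The lower bound follows from \eqref{eq:common} and Lemma \ref{lem:crit} with $\gamma=1$ and $m=n$. For the upper bound, take linear costs $c_iq_i$. Let the $c_i$ be independent with distribution function $c^\lambda$ on $(0,1]$, where $\lambda>k/n$. The power mean is at most the geometric mean, so $W(c)$ is at most a constant times $\prod_ic_i^{-k/n}$. It thus has finite expectation.

The envelope argument of Step 3 gives $\E\,\Pi_i\ge\E[c_iq_i]/\lambda$. Since $W$ is homogeneous of degree $-k$ in $c$,
\[
\E\,U\le\E\,W\big((1+1/\lambda)c\big)=(1+1/\lambda)^{-k}\,\E\,W(c).
\]
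Let $\lambda$ decrease to $k/n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bayes}]
Suppose $H_1(Z)>1$. Take $n=1$ and $r=1$ in the proof of Proposition \ref{prop:as}, and normalize $f$ to be a prior. Steps 3 and 4 show that every mechanism has $\E\,U<\E\,W_Z$.

Suppose $H_1(Z)\le1$. The Bayesian problem is a feasible and bounded linear program. Attach optimal multipliers to the incentive and participation constraints. Payments are unrestricted, so their coefficients in the Lagrangian vanish. By strong duality the optimal value is
\[
\E\max_q\Big\{u(q)-\sum_i\phi_i(q_i,c_i)\Big\}.
\]
By independence, $\phi_i$ depends only on the distribution and the multipliers of seller $i$.

Now let seller $i$ be alone, and let the buyer have any utility $v:Q_i\to\R$. By weak duality with the same multipliers, no truthful mechanism yields more than $\E\max_{q_i}\{v-\phi_i\}$. Step 1 of the proof of Proposition \ref{prop:as} applies to the one-seller technology $v-v(0)$. It gives a mechanism that yields at least $v(0)$ plus the stressed surplus of that technology. Hence, for every $v$,
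\[
\E\max_{q_i}\{v(q_i)-\phi_i(q_i,c_i)\}\ge\E\max_{q_i}\{v(q_i)-c_i(q_i)/Z_i\},
\]
where $Z_i=0$ forces $q_i=0$.

Use this inequality to replace $\phi_i$ by $c_i/Z_i$ for one seller at a time. At each step, condition on the types and shocks of the other sellers, and let $v(q_i)$ be the maximum of the remaining terms over $q_{-i}$. No replacement raises the expectation, and after the last one it equals $\E\,W_Z(c)$.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Anagnostides, I., K. Bhawalkar, C. Liaw, A. Mehta, G. Velegkas, and W. Zheng (2026): ``From Compensation Design to Budget-Feasible Mechanisms: A Constant Approximation for Subadditive Valuations,'' arXiv:2608.04337.
\item Archer, A., and \'E. Tardos (2007): ``Frugal Path Mechanisms,'' \emph{ACM Transactions on Algorithms}, 3.
\item Bergemann, D., T. Heumann, and S. Morris (2025): ``Procurement without Priors: A Simple Mechanism and its Notable Performance,'' arXiv:2512.09129.
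\item Cai, Y., N. Devanur, and S. M. Weinberg (2016): ``A Duality Based Unified Approach to Bayesian Mechanism Design,'' \emph{Proceedings of STOC}.
\item Cary, M., A. Flaxman, J. Hartline, and A. Karlin (2008): ``Auctions for Structured Procurement,'' \emph{Proceedings of SODA}.
\item Chawla, S., Y. Teng, and C. Tzamos (2019): ``Buy-Many Mechanisms Are Not Much Better than Item Pricing,'' \emph{Proceedings of EC}.
\item Chen, N., N. Gravin, and P. Lu (2014): ``Optimal Competitive Auctions,'' \emph{Proceedings of STOC}.
\item Chung, K.-S., and J. Ely (2007): ``Foundations of Dominant-Strategy Mechanisms,'' \emph{Review of Economic Studies}, 74, 447--476.
\item Deng, Y., A. Karbasi, V. Mirrokni, R. Paes Leme, G. Velegkas, and S. Zuo (2024): ``Procurement Auctions via Approximately Optimal Submodular Optimization,'' arXiv:2411.13513.
\item Dobzinski, S., and S. Ovadia (2017): ``Combinatorial Cost Sharing,'' arXiv:1704.08480.
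\item Ezra, T. (2026): ``Money Burning Mechanism Design: From Welfare to Surplus,'' arXiv:2608.01693.
\item Fan, K. (1953): ``Minimax Theorems,'' \emph{Proceedings of the National Academy of Sciences}, 39, 42--47.
\item Kominers, S. D., and E. G. Weyl (2012): ``Holdout in the Assembly of Complements: A Problem for Market Design,'' \emph{American Economic Review: Papers and Proceedings}, 102, 360--365.
\item Mailath, G., and A. Postlewaite (1990): ``Asymmetric Information Bargaining Problems with Many Agents,'' \emph{Review of Economic Studies}, 57, 351--367.
\item Roberts, K. (1979): ``The Characterization of Implementable Choice Rules,'' in \emph{Aggregation and Revelation of Preferences}, ed.\ J.-J. Laffont. North-Holland.
\item Russo, L. (1981): ``On the Critical Percolation Probabilities,'' \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete}, 56, 229--237.
\end{list}

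\end{document}
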